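\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fin}[1]{[#1]^{<\omega}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\term}[1]{\emph{#1}}

\title[Homogeneous spaces and right topological groups]{Homogeneous spaces and one-sided continuity of multiplication in groups}
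\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54H11, 22A20, 54H15, 43A05, 54B10}
\keywords{Right topological group, homogeneous space, simply transitive action, Haar measure, retract, cellularity}

\begin{document}
\begin{abstract}
In a compact group, and by a recent theorem of Reznichenko in a regular separable feebly compact group, separate continuity of the multiplication makes all operations continuous. We show that, up to a compact factor, continuity in one variable imposes no condition on a Tychonoff space beyond homogeneity. If $X$ is a homogeneous Tychonoff space of weight at most $\la\ge\om$, then $X\times\T^\la$ is homeomorphic to a right topological group; for zero-dimensional $X$ the torus can be replaced by a Cantor cube. Moreover, every transitive group of homeomorphisms of $X$ is induced by the right translations of such a group. As a consequence, there are compact metrizable right topological groups with no Haar measure, and even with no quasi-invariant measure. We also answer questions of Arhangel'skii and Reznichenko on separable metrizable right topological groups. Finally, we prove that every zero-dimensional compact space is a direct factor of a compact right topological group, and that every group is a subgroup of one.
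\end{abstract}

\maketitle

\section{Introduction}

In this paper spaces are Hausdorff and nonempty, and $\la$ is an infinite cardinal. We write $\T=\R/\Z$ for the circle group and $\D=\Z/2\Z$ for the discrete two-element group. A space $X$ is \term{homogeneous} if the group $\Homeo(X)$ of its homeomorphisms is transitive, and \term{zero-dimensional} if it has a base of clopen sets. A space $Y$ is a \term{factor} of $X$ if $X$ is homeomorphic to $Y\times Y'$ for some $Y'$; factors are retracts. A group carrying a topology is \term{right topological} if all right translations $x\mapsto xg$ are continuous, and \term{semitopological} if the left translations are continuous too. All our results are proved in ZFC.

\subsection*{The problem}
Ellis \cite{Ellis1957} proved that locally compact semitopological groups are topological. For pseudocompact groups this is false \cite{Korovin1992}, but Reznichenko has shown that separability restores the conclusion, even without complete regularity. Here feeble compactness means that no infinite family of nonempty open sets is locally finite.

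\begin{theorem}[{\cite[Theorem~1.2]{R2026}}]\label{th-R}
A semitopological group is topological whenever its underlying space is regular, separable and feebly compact.
\end{theorem}

Theorems of this kind have strong consequences for the underlying space. For instance, a compact semitopological group has a Haar measure and is dyadic, so it has countable cellularity (see \cite[Section~4.1]{AT2008}). Our aim is to find out what is left when the translations are continuous on one side only.

Much is left for \term{admissible} compact right topological groups, those in which the elements with continuous left translations form a dense set. They arise as enveloping groups of distal flows \cite{Ellis1958}. A metrizable group of this kind is topological, by a theorem of Namioka \cite{Namioka1972}; see \cite{R2022r} for related results. Milnes and Pym \cite{MP1992a,MP1992b} proved that every admissible compact right topological group has a \term{Haar measure}, that is, a right invariant Radon probability measure. Such a measure is positive on nonempty open sets, so the cellularity is again countable.

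Little seems to be known without admissibility. Sufficient conditions for the existence of a Haar measure were given by Loliencar \cite{Loliencar2019}, and Kunen \cite{Kunen1999} constructed, under an additional set-theoretic assumption, a compact right topological group which is an $L$-space. Every right topological group is of course homogeneous. This leads to the following question.

\begin{question}\label{q-main}
Which homogeneous spaces are homeomorphic to right topological groups? Does a compact right topological group always have a Haar measure? Which compact spaces are retracts or continuous images of such groups?
\end{question}

Homogeneity alone is not enough. The Hilbert cube is homogeneous, but it has the fixed point property and so is not a right topological group. There are also zero-dimensional counterexamples, both compact and separable metrizable \cite[Section~6]{R2022}. Our main result says that all such obstructions disappear after multiplication by one standard compact group.

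\begin{theorem}\label{th-main}
Let $X$ be a homogeneous Tychonoff space of weight at most $\la$.
\begin{enumerate}
\item[(1)] The space $X\times\T^\la$ is homeomorphic to a right topological group.
\item[(2)] If $X$ is zero-dimensional, then so is $X\times\D^\la$, and this space is also homeomorphic to a right topological group.
\end{enumerate}
In both cases the group can be taken to be algebraically free.
\end{theorem}

Thus a Tychonoff space of weight $\la$ which has $\T^\la$ as a factor is homeomorphic to a right topological group if and only if it is homogeneous. Also, compact right topological groups have exactly the same factors, retracts and continuous images as homogeneous compact spaces, and this remains true if the weight is bounded by $\la$ on both sides.

\subsection*{The strategy}
By an action we always mean an action of an abstract group by homeomorphisms. It is \term{free} if no element other than the identity has a fixed point, and \term{simply transitive} if it is free and transitive. A space is homeomorphic to a right topological group exactly when it has a simply transitive action (Lemma~\ref{l-action}). So the task is to remove the stabilizers of a transitive action without losing transitivity.

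\begin{theorem}\label{th-action}
Let $X$ be a Tychonoff space of weight at most $\la$, and let $C=\T$; if $X$ is zero-dimensional, we also allow $C=\D$. Let $H$ be a transitive subgroup of $\Homeo(X)$, let $\Gamma$ be a subgroup of $H$ which acts freely and has cardinality at most $\la$, and let $F$ be the free group of rank $2^\la$. Then there are a simply transitive action of the free product $G=\Gamma*F$ on $X\times C^\la$ and an epimorphism $\theta\colon G\to H$, equal to the identity on $\Gamma$, such that the projection $\pi\colon X\times C^\la\to X$ satisfies
\[
\pi(gz)=\theta(g)\pi(z)\qquad(g\in G,\ z\in X\times C^\la).
\]
\end{theorem}

We write $C^\la$ as a countable power of itself and let the generators of $F$ act by iterated skew products, the transformations familiar from the theory of distal flows \cite{Furstenberg1963}. The generators are chosen by transfinite recursion, and each of them sends the base point to a point which has not been reached before. At all other points its increments are linearly independent of the earlier data. This excludes closed paths, and hence fixed points, in the whole space at once.

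\subsection*{Invariant measures}
Since $H$ may be any transitive group, the second part of Question~\ref{q-main} has a negative answer, even for metrizable groups. A Borel measure $\mu$ on a right topological group is \term{quasi-invariant} if all right translates of $\mu$-null Borel sets are $\mu$-null.

\begin{theorem}\label{th-haar}
There are right topological groups, one homeomorphic to the Cantor set and one to $\T^\om$, which carry no quasi-invariant Borel probability measure. In particular, they have no Haar measure.
\end{theorem}

We know of no earlier example of a compact right topological group without a Haar measure.

\subsection*{Separable metrizable groups}
The closest earlier work is Reznichenko's study \cite{R2022} of algebraic structures on subspaces of the Cantor set. A topological group with a dense \v{C}ech-complete subspace is \v{C}ech-complete. Arhangel'skii asked whether this holds for right topological groups, and in particular for separable metrizable ones \cite[Question~1]{R2022}. Reznichenko asked about a specific candidate for a counterexample \cite[Question~2]{R2022}, the van Mill space
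\[
\mathbf S=\D^\om\times\bigl((\mathbf P\times\mathbf P)\cup(\mathbf Q\times\mathbf Q)\bigr).
\]
Here $\mathbf Q$ is the set of finitely supported points of $\D^\om$, and $\mathbf P=\D^\om\setminus\mathbf Q$. He also asked whether, for zero-dimensional separable metrizable $X$, the space $X^\om\times\D^\om$ is a right topological group, or at least whether $X$ is a factor of a zero-dimensional separable metrizable one \cite[Question~8]{R2022}. These questions are answered by the next corollary.

\begin{corollary}\label{cor-metr}
\begin{enumerate}
\item[(1)] The space $\mathbf S$ is homeomorphic to a right topological group. Hence a separable metrizable right topological group with a dense Polish subspace need not be Polish.
\item[(2)] If $X$ is zero-dimensional, separable and metrizable, then $X^\om\times\D^\om$ is homeomorphic to a right topological group.
\end{enumerate}
\end{corollary}

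\subsection*{Factors and subgroups of compact groups}
Uspenskii \cite{Uspenskii1983} proved that every space is a factor of a homogeneous space. Motorov showed that this fails within the class of compact spaces: the $\sin(1/x)$ continuum is not a retract of any homogeneous compact space (see \cite{AvM2014}). For zero-dimensional first countable compact spaces it holds by the theorem of Dow and Pearl \cite{DP1997}. We show that first countability is not needed, and that the product can be made a group.

\begin{theorem}\label{th-factor}
For every zero-dimensional compact space $Y$ there is a zero-dimensional compact right topological group $G$ such that $G\times Y$ is homeomorphic to $G$.
\end{theorem}

For example, $\beta\om$ and $\om_1+1$ are retracts of compact right topological groups. Taking for $Y$ the one-point compactification of a discrete space, we see that these groups can have arbitrarily large cellularity. Thus the bound asked for in van Douwen's problem on homogeneous compact spaces \cite{Kunen1990,AvM2014} does not exist even for groups. There are no restrictions on subgroups or on their dynamics either.

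\begin{theorem}\label{th-sub}
Let $\Gamma$ be a group.
\begin{enumerate}
\item[(1)] If $|\Gamma|\le\la$, then $\Gamma$ is a subgroup of a right topological group homeomorphic to $\D^\la$.
\item[(2)] If $\Gamma$ acts on a compact space $Y$, then there are a compact right topological group $G$ containing $\Gamma$ as a subgroup and a continuous surjection $q\colon G\to Y$ such that $q(x\gamma^{-1})=\gamma q(x)$ for all $x\in G$ and $\gamma\in\Gamma$.
\end{enumerate}
\end{theorem}

In particular, every compact space is a continuous image of a compact right topological group.

\subsection*{Organization}
After the lemmas of Section~\ref{sec-prelim}, we prove Theorem~\ref{th-action} in Section~\ref{sec-action}. Section~\ref{sec-appl} derives from it Theorems~\ref{th-main} and~\ref{th-haar} and Corollary~\ref{cor-metr}. Theorems~\ref{th-factor} and~\ref{th-sub} are proved in Section~\ref{sec-factor}, with the help of a second, independent construction. We end with some questions in Section~\ref{sec-problems}.

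\section{Preliminaries}\label{sec-prelim}

\subsection{Actions}

\begin{lemma}\label{l-action}
Let a group $G$ act simply transitively on a space $Z$, and let $e\in Z$. Give $G$ the topology for which the bijection $\iota\colon G\to Z$, $\iota(x)=x^{-1}e$, is a homeomorphism. Then $G$ is a right topological group, and $\iota(xg^{-1})=g\iota(x)$ for all $x,g\in G$. Conversely, every right topological group acts simply transitively on itself.
\end{lemma}

\begin{proof}
We have $\iota(xg^{-1})=gx^{-1}e=g\iota(x)$, so $\iota$ conjugates each right translation to a homeomorphism of $Z$. For the converse, let $g$ act by $x\mapsto xg^{-1}$.
\end{proof}

The next lemma is a standard use of coinduction; for countable groups compare \cite{HM2006}.

\begin{lemma}\label{l-free}
Every group $\Gamma$ with $|\Gamma|\le\la$ has a free action on $\D^\la$.
\end{lemma}

\begin{proof}
For $g\in\Gamma\setminus\{1\}$ let $C_g=\Z/n\Z$, where $n$ is the order of $g$ if it is finite, and $n=2$ otherwise. Put
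\[
M_g=\{f\in C_g^{\,\Gamma}: f(g\gamma)=f(\gamma)+1\text{ for all }\gamma\in\Gamma\}.
\]
An element of $M_g$ is determined by its values on representatives of the cosets $\langle g\rangle\gamma$, and these values are arbitrary. So $M_g$ is homeomorphic to a power of $C_g$. The group $\Gamma$ acts on $M_g$ by $(\delta f)(\gamma)=f(\gamma\delta)$, and $g$ has no fixed point because $(gf)(1)=f(1)+1$. Let $\Gamma$ act trivially on $\D^\la$. Then its action on $\D^\la\times\prod_{g\ne1}M_g$ is free. This space is a product of $\la$ finite spaces with at least two points each. Grouping them into countably infinite blocks, we see that it is homeomorphic to $\D^\la$.
\end{proof}

\subsection{Triangular homeomorphisms}\label{sec-tri}
Let $X$ be a space and $K$ an Abelian topological group. We write the points of $Z=X\times K^\om$ as $z=(x,z(0),z(1),\dots)$. For $n\in\om$ put $X_n=X\times K^n$, and let
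\[
\pi_n\colon Z\to X_n,\qquad \pi_n(z)=(x,z(0),\dots,z(n-1)).
\]
In particular, $X_0=X$ and $\pi_0(z)=x$.

\begin{lemma}\label{l-tri}
Let $h\in\Homeo(X)$, and let $f_n\colon X_n\to K$, $n\in\om$, be continuous maps. Then the formulas
\[
\pi_0(tz)=h(\pi_0(z)),\qquad (tz)(n)=z(n)+f_n(\pi_n(z))\quad(n\in\om)
\]
define a homeomorphism $t$ of $Z$.
\end{lemma}

\begin{proof}
The map $t$ is continuous. For $z'\in Z$, the equation $tz=z'$ has a unique solution, given recursively by $\pi_0(z)=h^{-1}(\pi_0(z'))$ and $z(n)=z'(n)-f_n(\pi_n(z))$. By induction on $n$, every coordinate of $z$ depends continuously on $z'$.
\end{proof}

\subsection{Independent families of maps}
We need $2^\la$ independent maps into a group of weight $\la$. They are obtained by the device used in Hausdorff's construction of independent families of sets \cite{Hausdorff1936}. Put $R=\{0,1\}^\la$.

\begin{lemma}\label{l-ind}
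Let $P$ be a Tychonoff space of weight at most $\la$, and let $p_*\in P$. Suppose that $C=\T$, or that $C=\D$ and $P$ is zero-dimensional. Then there are continuous maps $\varphi_r\colon P\to C^\la$, $r\in R$, with $\varphi_r(p_*)=0$ and the following properties.
\begin{enumerate}
\item[(a)] If $B_r$ is the subgroup generated by $\varphi_r(P)$, then the sum of the groups $B_r$, $r\in R$, is direct.
\item[(b)] If $r\in R$, $m\ge1$, the points $p_1,\dots,p_m\in P\setminus\{p_*\}$ are distinct and $\eps_1,\dots,\eps_m\in\{1,-1\}$, then $\sum_l\eps_l\varphi_r(p_l)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=\sqrt2+\Z$ if $C=\T$, and $c=1$ if $C=\D$. Fix a base of $P$ of cardinality at most $\la$. For each pair $U,V$ of its members with $p_*\notin V$ choose, if there is one, a continuous map $P\to C$ equal to $c$ on $U$ and to $0$ outside $V$. Let $\cF$ consist of the chosen maps and the zero map. Then $|\cF|\le\la$, and all members of $\cF$ vanish at $p_*$.

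If $p\ne p_*$ and $M\subset P\setminus\{p\}$ is finite, then some $f\in\cF$ has $f(p)=c$ and vanishes on $M$. Indeed, take a basic neighborhood $V$ of $p$ which misses $M\cup\{p_*\}$. By complete regularity, respectively zero-dimensionality, there is a continuous map $P\to C$ which equals $c$ near $p$ and $0$ outside $V$. So a map was chosen for some pair $U,V$ with $p\in U$.

Let $\Sigma$ be the set of pairs $(s,\psi)$, where $s\subset\la$ is finite and $\psi\colon\{0,1\}^s\to\cF$. Since $|\Sigma|=\la$, we may identify $C^\la$ with $C^\Sigma$. Define
\[
\varphi_r(p)(s,\psi)=\psi(r|_s)(p).
\]
These maps are continuous and vanish at $p_*$.

Suppose that $\sum_{l=1}^mk_l\varphi_{r_l}(p_l)=0$, where $k_l\in\Z$, $p_l\ne p_*$ and the pairs $(r_l,p_l)$ are distinct. Choose a finite $s$ such that $r_l|_s\ne r_1|_s$ whenever $r_l\ne r_1$. Choose $f\in\cF$ such that $f(p_1)=c$ and $f(p_l)=0$ whenever $p_l\ne p_1$. Let $\psi$ take the value $f$ at $r_1|_s$ and the zero map elsewhere. The coordinate $(s,\psi)$ of our relation reads $k_1c=0$. In the same way $k_lc=0$ for every $l$. Hence the elements $\varphi_r(p)$ with $r\in R$ and $p\ne p_*$ are linearly independent over $\Z$ if $C=\T$, and over the two-element field if $C=\D$. Both (a) and (b) follow.
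\end{proof}

\begin{lemma}\label{l-fresh}
Let $B_r$, $r\in R$, be subgroups of an Abelian group whose sum is direct, and let $S$ be one more subgroup. Then
\[
B_r\cap\Bigl(S+\sum_{r'\ne r}B_{r'}\Bigr)=\{0\}
\]
for all $r\in R$ outside a set of cardinality at most $|S|+\om$.
\end{lemma}

\begin{proof}
Let $B=\bigoplus_rB_r$. Exclude every $r$ for which some element of $S\cap B$ has a nonzero component in $B_r$; there are at most $|S|+\om$ such indices. Suppose that $r$ is not excluded and $b=s+b'$, where $b\in B_r$, $s\in S$ and $b'\in\sum_{r'\ne r}B_{r'}$. Then $s=b-b'$ belongs to $S\cap B$, and its component in $B_r$ is $b$. So $b=0$.
\end{proof}

\section{Simply transitive extensions of transitive actions}\label{sec-action}

\begin{proof}[Proof of Theorem~\ref{th-action}]
Put $K=C^\la$ and $\kappa=2^\la$. As $K^\om$ is homeomorphic to $C^\la$, it is enough to construct the action on $Z=X\times K^\om$, with $\pi=\pi_0$. We use the notation of Section~\ref{sec-tri}.

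\emph{Step 1: the data.} Fix $x_*\in X$ and put $e=(x_*,0,0,\dots)$. Each $X_n$ is a Tychonoff space of weight at most $\la$, and it is zero-dimensional if $C=\D$. Apply Lemma~\ref{l-ind} to $X_n$ and the point $\pi_n(e)$. We obtain maps $\varphi^n_r\colon X_n\to K$ and subgroups $B^n_r\subset K$, $r\in R$.

Since $X$ has weight at most $\la$, we have $|X|\le\kappa$. Hence $Z$ and all fibers of $\pi$ have cardinality $\kappa$. A homeomorphism of $X$ is determined by its restriction to a dense set of cardinality at most $\la$, so $|H|\le\kappa^\la=\kappa$. Well-order $Z$ in type $\kappa$, and list the elements of $H$, with repetitions allowed, as $h_\alpha$, where $\alpha$ runs over the odd ordinals below $\kappa$.

Let $\tau_\alpha$, $\alpha<\kappa$, be free generators of $F$. Denote by $G_\alpha$ the subgroup of $G=\Gamma*F$ generated by $\Gamma$ and $\{\tau_\beta:\beta<\alpha\}$. Then $|G_\alpha|\le\la+|\alpha|<\kappa$. We let $\Gamma$ act on $Z$ through the coordinate in $X$, leaving the other coordinates unchanged. This action is free.

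\emph{Step 2: the recursion.} For $\alpha<\kappa$ we choose a point $a_\alpha\in Z$, an index $r_\alpha\in R$ and a homeomorphism $t_\alpha$ of $Z$, by which $\tau_\alpha$ will act. Suppose that this has been done below $\alpha$, so that $G_\alpha$ acts on $Z$. The orbit $G_\alpha e$ has fewer than $\kappa$ points.

If $\alpha$ is even (in particular, zero or a limit ordinal), let $a_\alpha$ be the first point of $Z\setminus G_\alpha e$, and choose $h_\alpha\in H$ with $h_\alpha x_*=\pi(a_\alpha)$. If $\alpha$ is odd, let $a_\alpha$ be any point of $\pi^{-1}(h_\alpha x_*)\setminus G_\alpha e$. In both cases
\begin{equation}\label{eq-new}
a_\alpha\notin G_\alpha e\qquad\text{and}\qquad\pi(a_\alpha)=h_\alpha x_*.
\end{equation}
Let $S^n_\alpha$ be the subgroup of $K$ generated by $\{a_\beta(n):\beta\le\alpha\}$; note that $\beta=\alpha$ is included. We have $|S^n_\alpha|\le|\alpha|+\om<|R|$. By Lemma~\ref{l-fresh}, there is $r_\alpha\in R\setminus\{r_\beta:\beta<\alpha\}$ such that
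\begin{equation}\label{eq-fresh}
B^n_{r_\alpha}\cap\Bigl(S^n_\alpha+\sum_{r\ne r_\alpha}B^n_r\Bigr)=\{0\}\qquad\text{for all }n\in\om.
\end{equation}
Define $t_\alpha$ by
\begin{equation}\label{eq-t}
\pi(t_\alpha z)=h_\alpha\pi(z),\qquad(t_\alpha z)(n)=z(n)+a_\alpha(n)+\varphi^n_{r_\alpha}(\pi_n(z)).
\end{equation}
It is a homeomorphism by Lemma~\ref{l-tri}. Since $\varphi^n_{r_\alpha}(\pi_n(e))=0$, we have $t_\alpha e=a_\alpha$.

This defines an action of $G$ on $Z$. Let $\theta\colon G\to H$ be the homomorphism which is the identity on $\Gamma$ and sends $\tau_\alpha$ to $h_\alpha$. It is onto because of the odd steps. The identity $\pi(gz)=\theta(g)\pi(z)$ holds for the generators, and hence for all $g\in G$.

\emph{Step 3: the action is transitive.} The points $a_\alpha$ are distinct, because $a_\alpha\in G_{\alpha+1}e\setminus G_\alpha e$. A point outside $Ge$ would be preceded in our well-ordering by $a_\alpha$ for every even $\alpha<\kappa$. This is impossible, as each point has fewer than $\kappa$ predecessors.

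\emph{Step 4: a shortest closed path.} By a \term{letter} we mean an element of $\Gamma\setminus\{1\}$ or one of the elements $\tau_\beta^{\pm1}$. A word is \term{reduced} if no two adjacent letters both lie in $\Gamma$ or are mutually inverse. Every element of $G\setminus\{1\}$ is represented by a nonempty reduced word.

Suppose that the action is not free. Take a shortest nonempty reduced word $s_k\cdots s_1$ which has a fixed point $u_0\in Z$, and put $u_j=s_ju_{j-1}$ for $1\le j\le k$. Then $u_k=u_0$. The points $u_0,\dots,u_{k-1}$ are distinct, since otherwise a shorter subword would have a fixed point.

The group $\Gamma$ acts freely, so the word contains a letter $\tau_\beta^{\pm1}$. Let $\alpha$ be the largest index of such a letter. Let $J$ be the set of those $j$ for which $s_j=\tau_\alpha^{\eps_j}$ with $\eps_j=\pm1$. For $j\in J$ put
\[
v_j=u_{j-1}\ \text{ if }\eps_j=1,\qquad v_j=u_j\ \text{ if }\eps_j=-1.
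\]
Thus $\{u_{j-1},u_j\}=\{v_j,t_\alpha v_j\}$.

We claim that the points $v_j$, $j\in J$, are distinct. For two indices with the same sign this is clear. Suppose that $\eps_j=1$, $\eps_l=-1$ and $v_j=v_l$. Then $u_{j-1}=u_l$ and, applying $t_\alpha$, also $u_j=u_{l-1}$. So $j-1\equiv l$ and $j\equiv l-1$ modulo $k$, which shows that $k$ divides $2$. As $j\ne l$, we get $k=2$. But then the word consists of $\tau_\alpha$ and $\tau_\alpha^{-1}$ and is not reduced. The claim follows.

\emph{Step 5: the contradiction.} Suppose first that $v_j=e$ for all $j\in J$. By the claim, $J$ consists of a single index $j$, and $\{u_{j-1},u_j\}=\{e,a_\alpha\}$. All other letters lie in $G_\alpha$, and the element $s_{j-1}\cdots s_1s_k\cdots s_{j+1}$ of $G_\alpha$ takes $u_j$ to $u_{j-1}$. Hence $a_\alpha\in G_\alpha e$, contrary to \eqref{eq-new}.

So $v_j\ne e$ for some $j\in J$. Choose $n$ so large that $\pi_n$ is injective on the finite set $\{e\}\cup\{v_j:j\in J\}$, and put
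\[
b=\sum_{j\in J}\eps_j\varphi^n_{r_\alpha}(\pi_n(v_j))\in B^n_{r_\alpha}.
\]
If some $v_j$ equals $e$, its term vanishes. The remaining terms give $b\ne0$ by Lemma~\ref{l-ind}(b). On the other hand, the path is closed, so
\[
\sum_{j=1}^k\bigl(u_j(n)-u_{j-1}(n)\bigr)=0.
\]
We evaluate this sum using \eqref{eq-t}. A letter from $\Gamma$ contributes $0$. A letter $\tau_\beta^{\pm1}$ with $\beta<\alpha$ contributes an element of $S^n_\alpha+B^n_{r_\beta}$, and $r_\beta\ne r_\alpha$. The letters with $j\in J$ together contribute $b$ plus a multiple of $a_\alpha(n)\in S^n_\alpha$. Therefore $b\in S^n_\alpha+\sum_{r\ne r_\alpha}B^n_r$, and \eqref{eq-fresh} gives $b=0$. This contradiction shows that the action is free.
\end{proof}

\begin{remark}
Transitivity of $H$ is needed only to choose $h_\alpha$ at the even steps. The countably many copies of $K$ are needed in Step~5: the points of a closed path may agree in any finite number of coordinates, and we use a coordinate beyond those which separate them.
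\end{remark}

\section{\texorpdfstring{Proof of Theorem~\ref{th-main} and first applications}{Proof of the main theorem and first applications}}\label{sec-appl}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Apply Theorem~\ref{th-action} with $H=\Homeo(X)$ and $\Gamma=\{1\}$, and then Lemma~\ref{l-action}.
\end{proof}

\begin{remark}
The torus in Theorem~\ref{th-main}(1) cannot be replaced by a Cantor cube. Let $X$ be the Hilbert cube, and suppose that a group acts simply transitively on $X\times\D^\la$. It permutes the components, so the stabilizer of a component $X\times\{d\}$ acts simply transitively on that component. This contradicts the fixed point property.

The groups we obtain need not have even the homotopy type of a topological group. If $X$ is a closed orientable surface of genus $2$, then the compact metrizable right topological group $X\times\T^\om$ has a non-Abelian fundamental group.
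\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-haar}]
Let $X=\D^\om$ and $C=\D$, or let $X=\T$ and $C=\T$. Apply Theorem~\ref{th-action} with $\la=\om$, $H=\Homeo(X)$ and $\Gamma=\{1\}$. By Lemma~\ref{l-action}, we obtain a right topological group $G$ homeomorphic to $Z=X\times C^\om$, that is, to $\D^\om$ or to $\T^\om$. Its right translations correspond to the given action on $Z$.

Suppose that the null sets of a Borel probability measure $\mu$ on $Z$ are preserved by this action. Let $\nu$ be the image of $\mu$ under $\pi$. For $A\subset X$ and $g\in G$ we have $\pi^{-1}(\theta(g)A)=g\pi^{-1}(A)$. Since $\theta$ is onto, every homeomorphism of $X$ preserves the $\nu$-null Borel sets.

The space $X$ is homogeneous and uncountable, so all points are $\nu$-null. Hence a countable dense subset of $X$ lies in an open set of measure less than $1$. The complement of this open set is compact, nowhere dense and of positive measure. Its perfect kernel $A$ differs from it by a countable set. Thus $A$ is a nowhere dense copy of the Cantor set, and $\nu(A)>0$. The set $A$ contains uncountably many disjoint copies of the Cantor set, so one of them, say $A'$, is $\nu$-null.

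However, some homeomorphism of $X$ maps $A'$ onto $A$. For $X=\D^\om$ this follows from the theorem of Knaster and Reichbach \cite{KR1953} that every homeomorphism between closed nowhere dense subsets of the Cantor set extends to a homeomorphism of the whole set. For $X=\T$ it is the classical fact that any two Cantor subsets of the circle are equivalently embedded: one matches their complementary arcs, preserving the cyclic order. We have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-metr}]
(1) The zero-dimensional separable metrizable space $(\mathbf P\times\mathbf P)\cup(\mathbf Q\times\mathbf Q)$, which is due to van Douwen, is homogeneous (see \cite[Section~6]{R2022} and the references given there). By Theorem~\ref{th-main}(2), $\mathbf S$ is homeomorphic to a right topological group. The subspace $\D^\om\times\mathbf P\times\mathbf P$ is Polish and dense in $\mathbf S$. The subspace $\{0\}\times\mathbf Q\times\{0\}$ is closed in $\mathbf S$ and homeomorphic to the rationals, so $\mathbf S$ is not Polish.

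(2) The countable power of a zero-dimensional separable metrizable space is homogeneous, by the theorem of Lawrence \cite{Lawrence1998} (see also \cite{DP1997}). Apply Theorem~\ref{th-main}(2) to $X^\om$.
\end{proof}

\section{Factors and subgroups of compact right topological groups}\label{sec-factor}

For pointed spaces we write $(X,x)\cong(Y,y)$ if there is a homeomorphism $X\to Y$ taking $x$ to $y$. A product of pointed spaces is pointed by the family of base points. We say that $(Y,y)$ \term{divides} $(X,x)$ if $(X,x)\cong(Y,y)\times(Y',y')$ for some pointed space $(Y',y')$. The family of finite subsets of a set $A$ is denoted by $\fin{A}$.

In Sections~\ref{sec-tree} and~\ref{sec-common} we fix a zero-dimensional compact space $Y$ and a point $y\in Y$. Let $\cD$ be the family of all clopen subsets of $Y$ which do not contain $y$, including the empty set. We shall find a closed subspace of a power of $Y$ in which every point has a coordinate equal to $y$, and in which that coordinate splits off as a factor.

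\subsection{A labelled tree}\label{sec-tree}
The following lemma uses the classical recursion on injective transfinite sequences which goes back to Zermelo and Hartogs.

\begin{lemma}\label{l-tree}
There are a set $V$ and a symmetric map $D\colon V\times V\to\cD$, with $D(v,v)=\emptyset$ for all $v\in V$, such that for every map $c\colon V\to Y\setminus\{y\}$ there are $v,w\in V$ with $c(v),c(w)\in D(v,w)$.
\end{lemma}

\begin{proof}
Let $V$ be the set of all injective maps from ordinals into $\cD$. If $v$ is a proper initial segment of $w$ and has domain $\beta$, put $D(v,w)=D(w,v)=w(\beta)$. For all other pairs put $D(v,w)=\emptyset$.

Given $c$, choose for each $v\in V$ a set $d(v)\in\cD$ containing $c(v)$. Define recursively $b(\alpha)=d(b|_\alpha)$ for as long as $b|_\alpha$ is injective. The ordinals cannot be mapped injectively into $\cD$, so there is a first $\alpha$ such that $b(\alpha)=b(\beta)$ for some $\beta<\alpha$. Then $v=b|_\beta$ and $w=b|_\alpha$ belong to $V$, and $D(v,w)=b(\beta)=d(v)=d(w)$. This set contains both $c(v)$ and $c(w)$.
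\end{proof}

\subsection{A common factor at all points}\label{sec-common}

\begin{proposition}\label{prop-common}
There is a zero-dimensional compact space $X$ such that $(Y,y)$ divides $(X,p)$ for every $p\in X$.
\end{proposition}

\begin{proof}
Take $V$ and $D$ from Lemma~\ref{l-tree}.

\emph{Step 1: the space $X$.} Put
\[
I_0=\emptyset,\qquad I_{m+1}=V\times\fin{I_m}\times\fin{\cD}\times\om,\qquad I=\bigcup_{m\in\om}I_m.
\]
The sets $I_m$ increase, so $I=V\times\fin{I}\times\fin{\cD}\times\om$. Write $i\in I$ as $i=(v_i,N_i,\cE_i,n_i)$. The \term{rank} of $i$ is the least $m$ with $i\in I_m$; the elements of $N_i$ have smaller rank than $i$. For $i,j\in I$ put
\[
E_i=\bigcup\cE_i,\qquad
D_{ij}=\begin{cases}\emptyset&\text{if }i\in N_j\text{ or }j\in N_i,\\ D(v_i,v_j)&\text{otherwise.}\end{cases}
\]
All these sets belong to $\cD$. Let $X$ be the set of all $c\in Y^I$ such that
\begin{equation}\label{eq-X}
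c(i)\notin E_i\qquad\text{and}\qquad(c(i),c(j))\notin D_{ij}\times D_{ij}
\end{equation}
for all $i,j\in I$. It is closed in $Y^I$ and contains the constant map with value $y$. So $X$ is a zero-dimensional compact space.

Fix $p\in X$. For $v\in V$ let $\hat v=(v,\emptyset,\emptyset,0)\in I$. Then $D_{\hat v\hat w}=D(v,w)$ for all $v,w\in V$. By Lemma~\ref{l-tree} and \eqref{eq-X}, the map $v\mapsto p(\hat v)$ takes the value $y$. Fix $w\in V$ with $p(\hat w)=y$, and put $k=\hat w$ and $J=I\setminus\{k\}$.

\emph{Step 2: new names for the indices.} Let $L=\{0,1\}\times\fin{\cD}\times\om$. To $i\in J$ assign the triple
\[
\langle v_i,\ N_i\setminus\{k\},\ (\eps,\cE_i,n_i)\rangle\in V\times\fin{J}\times L,
\]
where $\eps=1$ if $k\in N_i$ and $\eps=0$ otherwise. This identifies $J$ with the set of all triples in $V\times\fin{J}\times L$ other than $\langle w,\emptyset,(0,\emptyset,0)\rangle$. As $N_k=\emptyset$, we have
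\begin{equation}\label{eq-Dik}
D_{ik}=D(v_i,w)\ \text{ if }\eps=0,\qquad D_{ik}=\emptyset\ \text{ if }\eps=1.
\end{equation}

For $\ell=(\eps,\cE,n)\in L$ write $E(\ell)=\bigcup\cE$. For every $A\in\cD$ there is a permutation $\rho_A$ of $L$ such that
\begin{equation}\label{eq-rho}
E(\rho_A(\ell))=E(\ell)\cup A\ \text{ if }\eps=0,\qquad E(\rho_A(\ell))=E(\ell)\ \text{ if }\eps=1.
\end{equation}
For $A=\emptyset$ we take the identity. For $A\ne\emptyset$ define $f,f_A\colon L\to\fin{\cD}$ by
\[
f(\eps,\cE,n)=\cE,\qquad f_A(0,\cE,n)=\cE\cup\{A\},\qquad f_A(1,\cE,n)=\cE.
\]
All fibers of both maps are countably infinite. So there is a permutation $\rho_A$ with $f\circ\rho_A=f_A$, and it satisfies \eqref{eq-rho}.

\emph{Step 3: permutations depending on a point of $Y$.} For $z\in Y$ and $v\in V$ let $A(z,v)=D(v,w)$ if $z\in D(v,w)$, and $A(z,v)=\emptyset$ otherwise. Define $\sigma_z\colon J\to J$ by recursion on the rank:
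\[
\sigma_z\langle v,N,\ell\rangle=\bigl\langle v,\ \{\sigma_z(j):j\in N\},\ \rho_{A(z,v)}(\ell)\bigr\rangle.
\]
Since $\rho_{A(z,w)}=\rho_\emptyset$ is the identity, the right-hand side is never the excluded triple. The same recursion with $\rho_{A(z,v)}^{-1}$ in place of $\rho_{A(z,v)}$ defines another map $J\to J$. By induction on the rank, both compositions of these two maps are the identity. Thus $\sigma_z$ is a permutation of $J$. For $i,j\in J$ it has the following properties:
\begin{enumerate}
\item[(a)] $D_{\sigma_z(i)\sigma_z(j)}=D_{ij}$;
\item[(b)] $E_{\sigma_z(i)}=E_i\cup D_{ik}$ if $z\in D_{ik}$, and $E_{\sigma_z(i)}=E_i$ otherwise;
\item[(c)] the map $z\mapsto\sigma_z(i)$ is locally constant on $Y$.
\end{enumerate}
Property (a) holds because $\sigma_z$ preserves the coordinate in $V$, and because $i\in N_j$ if and only if $\sigma_z(i)\in N_{\sigma_z(j)}$. Property (b) follows from \eqref{eq-Dik} and \eqref{eq-rho}. Property (c) follows by induction on the rank, since $N_i$ is finite and $D(v_i,w)$ is clopen.

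\emph{Step 4: the product decomposition.} Let $X'$ be the compact set of all $c\in Y^J$ which satisfy \eqref{eq-X} for $i,j\in J$. Define $\Phi\colon Y\times X'\to Y^I$ by
\[
\Phi(z,c)(k)=z,\qquad\Phi(z,c)(i)=c(\sigma_z(i))\quad(i\in J).
\]
This map is injective, and it is continuous by (c). We show that its image is $X$.

Let $d\in Y^I$ and $z=d(k)$. We have $E_k=D_{kk}=\emptyset$. For $i\in J$, the condition on the pair $i,k$ in \eqref{eq-X} says that $d(i)\notin D_{ik}$ whenever $z\in D_{ik}$. So, by (a) and (b), $d$ belongs to $X$ if and only if
\[
d(i)\notin E_{\sigma_z(i)}\qquad\text{and}\qquad(d(i),d(j))\notin D_{\sigma_z(i)\sigma_z(j)}\times D_{\sigma_z(i)\sigma_z(j)}
\]
for all $i,j\in J$. This means that $(d|_J)\circ\sigma_z^{-1}\in X'$, that is, that $d$ lies in the image of $\Phi$.

By compactness, $\Phi$ is a homeomorphism of $Y\times X'$ onto $X$. The first coordinate of $\Phi^{-1}(p)$ is $p(k)=y$. Hence $(Y,y)$ divides $(X,p)$.
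\end{proof}

\subsection{Absorption}
We iterate Proposition~\ref{prop-common} and rearrange an infinite product, as in the Eilenberg swindle or Pe\l czy\'nski's decomposition method.

\begin{proposition}\label{prop-absorb}
For every zero-dimensional compact space $Y$ there is a homogeneous zero-dimensional compact space $W$ such that $W\times Y$ is homeomorphic to $W$.
\end{proposition}

\begin{proof}
Put $Y_0=Y$. Given a zero-dimensional compact space $Y_n$, form the pointed space
\[
(P_n,p_n)=\prod_{b\in Y_n}(Y_n,b)^\om.
\]
It is zero-dimensional and compact, and $(P_n,p_n)\times(Y_n,b)\cong(P_n,p_n)$ for every $b\in Y_n$. By Proposition~\ref{prop-common}, there is a zero-dimensional compact space $Y_{n+1}$ such that $(P_n,p_n)$ divides $(Y_{n+1},a)$ for every $a\in Y_{n+1}$. Consequently,
\begin{equation}\label{eq-absorb}
(Y_{n+1},a)\cong(Y_{n+1},a)\times(Y_n,b)\qquad\text{for all }a\in Y_{n+1}\text{ and }b\in Y_n.
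\end{equation}

Let $W=\prod_{n\in\om}Y_n$. For any points $a=(a_n)$ and $b=(b_n)$ of $W$, formula \eqref{eq-absorb} gives
\[
(W,a)\cong(Y_0,a_0)\times\prod_{n\in\om}\bigl((Y_{n+1},a_{n+1})\times(Y_n,b_n)\bigr)\cong(W,a)\times(W,b).
\]
Interchanging $a$ and $b$, we obtain $(W,a)\cong(W,b)$. So $W$ is homogeneous. By \eqref{eq-absorb} with $n=0$, the space $Y_1\times Y$ is homeomorphic to $Y_1$, and hence $W\times Y$ is homeomorphic to $W$.
\end{proof}

\subsection{Groups}

\begin{proof}[Proof of Theorem~\ref{th-factor}]
Take $W$ from Proposition~\ref{prop-absorb}, and let $\la$ be at least the weight of $W$. By Theorem~\ref{th-main}(2), the zero-dimensional compact space $W\times\D^\la$ is homeomorphic to a right topological group $G$. Since $W\times Y$ is homeomorphic to $W$, the space $G\times Y$ is homeomorphic to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sub}]
(1) By Lemma~\ref{l-free}, we may regard $\Gamma$ as a freely acting subgroup of $H=\Homeo(\D^\la)$. Apply Theorem~\ref{th-action} with $X=\D^\la$ and $C=\D$, and then Lemma~\ref{l-action}.

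(2) Let $Y'$ be the Stone--\v{C}ech compactification of the set $Y$ with the discrete topology. The action of $\Gamma$ extends to the zero-dimensional compact space $Y'$, and the identity of $Y$ extends to an equivariant continuous surjection $Y'\to Y$. By Proposition~\ref{prop-absorb}, there is a zero-dimensional compact space $W$ for which $Y'\times W$ is homogeneous. Choose $\la$ at least as large as $|\Gamma|$ and the weight of $Y'\times W$.

Let $\Gamma$ act on the homogeneous space $X=Y'\times W\times\D^\la$ coordinatewise, trivially on $W$ and freely on $\D^\la$ (Lemma~\ref{l-free}). This action is free, so we may regard $\Gamma$ as a subgroup of $H=\Homeo(X)$. Theorem~\ref{th-action} and Lemma~\ref{l-action} give a compact right topological group $G\supset\Gamma$ and a continuous surjection $\pi\circ\iota\colon G\to X$ with
\[
\pi(\iota(x\gamma^{-1}))=\gamma\,\pi(\iota(x))\qquad(x\in G,\ \gamma\in\Gamma).
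\]
Composing it with the maps $X\to Y'\to Y$, we obtain $q$.
\end{proof}

\section{Open problems}\label{sec-problems}

Theorem~\ref{th-R} covers regular spaces, while Lemma~\ref{l-ind} needs many continuous maps into a compact group. We do not know whether there is a regular analogue of Theorem~\ref{th-main}.

\begin{question}
Is every homogeneous regular feebly compact space a factor of a regular feebly compact right topological group?
\end{question}

Theorem~\ref{th-main} does not increase an infinite weight, but the construction of Section~\ref{sec-factor} does, and it gives no control of separability.

\begin{question}
Is $\beta\om$ a continuous image of a separable compact right topological group?
\end{question}

Finally, our proof uses an infinite-dimensional torus even for very simple spaces.

\begin{question}
Let $X$ be a closed connected manifold or the Hilbert cube. Is $X\times\T^n$ homeomorphic to a right topological group for some finite $n$?
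\end{question}

\begin{thebibliography}{99}

\bibitem{AvM2014} A.~V. Arhangel'skii and J.~van Mill, \emph{Topological homogeneity}, in: Recent Progress in General Topology III, Atlantis Press, 2014, 1--68.

\bibitem{AT2008} A.~V. Arhangel'skii and M.~Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press and World Scientific, 2008.

\bibitem{DP1997} A.~Dow and E.~Pearl, \emph{Homogeneity in powers of zero-dimensional first-countable spaces}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2503--2510.

\bibitem{Ellis1957} R.~Ellis, \emph{Locally compact transformation groups}, Duke Math. J. \textbf{24} (1957), 119--125.

\bibitem{Ellis1958} R.~Ellis, \emph{Distal transformation groups}, Pacific J. Math. \textbf{8} (1958), 401--405.

\bibitem{Furstenberg1963} H.~Furstenberg, \emph{The structure of distal flows}, Amer. J. Math. \textbf{85} (1963), 477--515.

\bibitem{Hausdorff1936} F.~Hausdorff, \emph{\"Uber zwei S\"atze von G.~Fichtenholz und L.~Kantorovitch}, Studia Math. \textbf{6} (1936), 18--19.

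\bibitem{HM2006} G.~Hjorth and M.~Molberg, \emph{Free continuous actions on zero-dimensional spaces}, Topology Appl. \textbf{153} (2006), 1116--1131.

\bibitem{KR1953} B.~Knaster and M.~Reichbach, \emph{Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies}, Fund. Math. \textbf{40} (1953), 180--193.

\bibitem{Korovin1992} A.~V. Korovin, \emph{Continuous actions of pseudocompact groups and axioms of topological group}, Comment. Math. Univ. Carolin. \textbf{33} (1992), 335--343.

\bibitem{Kunen1990} K.~Kunen, \emph{Large homogeneous compact spaces}, in: Open Problems in Topology, North-Holland, 1990, 261--270.

\bibitem{Kunen1999} K.~Kunen, \emph{Compact $L$-spaces and right topological groups}, Topology Proc. \textbf{24} (1999), 295--327.

\bibitem{Lawrence1998} L.~B. Lawrence, \emph{Homogeneity in powers of subspaces of the real line}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3055--3064.

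\bibitem{Loliencar2019} P.~Loliencar, \emph{Abstract harmonic analysis on locally compact right topological groups}, arXiv:1911.11718.

\bibitem{MP1992a} P.~Milnes and J.~Pym, \emph{Haar measure for compact right topological groups}, Proc. Amer. Math. Soc. \textbf{114} (1992), 387--393.

\bibitem{MP1992b} P.~Milnes and J.~Pym, \emph{Homomorphisms of minimal and distal flows}, J. Nigerian Math. Soc. \textbf{11} (1992), 63--80.

\bibitem{Namioka1972} I.~Namioka, \emph{Right topological groups, distal flows, and a fixed-point theorem}, Math. Systems Theory \textbf{6} (1972), 193--209.

\bibitem{R2022r} E.~Reznichenko, \emph{Continuity in right semitopological groups}, arXiv:2205.06316.

\bibitem{R2022} E.~Reznichenko, \emph{Algebraic structures on the Cantor set}, arXiv:2207.01003.

\bibitem{R2026} E.~Reznichenko, \emph{Separately continuous maps into regular spaces and continuity of operations in separable semitopological groups}, arXiv:2611.04891.

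\bibitem{Uspenskii1983} V.~V. Uspenskii, \emph{For any $X$, the product $X\times Y$ is homogeneous for some $Y$}, Proc. Amer. Math. Soc. \textbf{87} (1983), 187--188.

\end{thebibliography}

\end{document}
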